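\documentclass[final]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\Hi}{{\mathcal H}}
\newcommand{\zb}{\overline z}
\DeclareMathOperator{\argmin}{argmin}

\begin{document}

\title[Multiscale gradient systems: a short proof]{A short proof of weak
convergence for gradient systems with multiscale aspects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\paragraph{\textbf{Abstract}}
Let $\Phi$ and $\Psi$ be closed convex functions on a Hilbert space, and let
$\beta(t)\to+\infty$. A theorem of Attouch and Czarnecki states that the
trajectories of
$$\dot x(t)+\partial\Phi(x(t))+\beta(t)\partial\Psi(x(t))\ni0$$
converge weakly to a minimizer of $\Phi$ over $\argmin\Psi$, under an
integrability condition on $\Psi^*$ and the condition
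$0\le\dot\beta\le k\beta$. We give a one-page proof of this theorem and of all
its estimates. The proof tests the subgradient inequality at a solution of the
limit problem and at an earlier point of the trajectory. It never
differentiates the energy along the trajectory, so it needs no chain rule and
no regularity of the subgradients. It does not use $\dot\beta\ge0$ either. An
example shows that the multiplier rule, which is implicit in the original
theorem, cannot be omitted.

\section{Introduction}

Throughout, $\Hi$ denotes a real Hilbert space. We write $\partial f$ and $f^*$
for the subdifferential and the Fenchel conjugate of a convex function $f$. For
a closed convex set $C$, we write $\sigma_C$ for its support function, $N_C(z)$
for its normal cone at $z$, and $R(N_C)$ for the union of these cones.

\subsection{Problem statement}

The data are:
\begin{itemize}
\item a closed convex proper function $\Psi:\Hi\to[0,+\infty]$, with
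$C:=\Psi^{-1}(0)\neq\emptyset$;
\item a closed convex proper function $\Phi:\Hi\to\R\cup\{+\infty\}$, with
$S:=\argmin_C\Phi\neq\emptyset$;
\item a continuous function $\beta:[0,+\infty)\to(0,+\infty)$, with
$\beta(t)\to+\infty$ as $t\to+\infty$.
\end{itemize}
They define the multiscale asymptotic gradient system
\begin{equation}\tag{MAG}
\dot x(t)+\partial\Phi(x(t))+\beta(t)\partial\Psi(x(t))\ni0 .
\end{equation}
The main result of Attouch and Czarnecki \cite[Theorem 3.1]{AC} is the weak
convergence of its trajectories to points of $S$. It extends Bruck's theorem
\cite{Bruck} on steepest descent. Our purpose is to prove it by a shorter and
more elementary argument.

\subsection{Notion of solution}

A \emph{strong solution} is a map $x:[0,+\infty)\to\Hi$ which is absolutely
continuous on bounded intervals and satisfies (MAG) almost everywhere. As in
\cite{AC}, existence is not discussed. Section 3 of \cite{AC} also requires the
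selections of $\partial\Phi(x(\cdot))$ and $\partial\Psi(x(\cdot))$ in (MAG) to
be locally integrable. We do not need this.

\subsection{Key assumptions}

\begin{itemize}
\item[$(\Hi_0)$] There are $\zb\in S$ and $p\in N_C(\zb)$ such that
$-p\in\partial\Phi(\zb)$.
\item[$(\Hi_1)$] For every $q\in R(N_C)$,
$$\int_0^{+\infty}\beta(t)\left[\Psi^*\left(\frac q{\beta(t)}\right)
-\sigma_C\left(\frac q{\beta(t)}\right)\right]dt<+\infty .$$
\item[$(\Hi_2)$] $\beta$ is of class $C^1$, and there are $k,t_0\ge0$ such that
$\dot\beta(t)\le k\beta(t)$ for $t\ge t_0$.
\end{itemize}

\textit{Comparison with the assumptions of} \cite[Theorem 3.1]{AC}:
\begin{itemize}
\item[a)] $(\Hi_1)$ is unchanged. $(\Hi_2)$ is weaker, since \cite{AC} also asks
that $\dot\beta(t)\ge0$ for $t\ge t_0$.
\item[b)] The multiplier rule $(\Hi_0)$ is not listed in that theorem, but its
proof uses the rule at every $z\in S$, as the first order optimality condition
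(just before Lemma 3.1 there). The rule holds when $\Phi$ is finite and
continuous at a point of $C$. It also holds when $\partial\Phi+N_C$ is maximal
monotone, as assumed in \cite[Theorem 2.1]{AC}. We state it explicitly because
the theorem is false without it: see Section~\ref{s:example}.
\end{itemize}

\subsection{Earlier work}

The proof in \cite{AC} consists of six lemmas. It differentiates the two
energies $\Phi/\beta+\Psi$ and $\Phi+\beta\Psi$ along the trajectory, by means
of Br\'ezis' chain rule for nonsmooth convex functions \cite{Bre}. A separate
weak compactness argument bounds $\liminf\Phi(x(t))$ from below. Attouch, Cabot
and Czarnecki \cite{ACC} later studied general families of convex functions.
They show that the energy decreases when the family is nonincreasing in time.
For (MAG) they follow the method of Baillon and Cominetti \cite{BC}, with an
inf-compactness hypothesis. Bo\c t, Chenchene, Csetnek and Hulett \cite{BCCH}
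use a single Lyapunov function for the rescaled system, with smooth data and a
parameter that is a power of $t$.

Our proof has two steps. The first, Lemma~\ref{l:int}, shows that the energy is
integrable. It condenses the Fenchel estimate of \cite[Lemma 3.1]{AC}, which
also appears in \cite{ACC,BCCH}. The second, Lemma~\ref{l:mono}, replaces the
energy analysis of \cite{AC}. Together they bound the energy at time $t$ by its
mean over $[t-1,t]$, up to a constant factor and a vanishing error. All the
limits follow from this one bound.

For autonomous gradient flows in metric spaces, it is known that the decrease
of the energy follows from the evolution variational inequality and lower
semicontinuity; see Muratori and Savar\'e \cite[Section 3]{MS}.
Lemma~\ref{l:mono} is a weighted, nonautonomous form of that idea. Its proof
selects a last minimizer, a classical device from the theory of Dini
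derivatives. The final passage to weak convergence is Opial's argument
\cite{Opial}, which we write out.

\subsection{Contents}

Section~\ref{s:main} contains the theorem and its complete proof. The other two
sections are complements. Section~\ref{s:example} gives the example concerning
$(\Hi_0)$. Section~\ref{s:further} uses the same two lemmas to obtain weak
convergence without the growth condition when $\Phi$ is finite on $C$.

\section{Weak convergence of the trajectories}\label{s:main}

\begin{Theorem}[Attouch--Czarnecki]\label{t:main}
Assume $(\Hi_0)$, $(\Hi_1)$ and $(\Hi_2)$, and set $m=\min_C\Phi$. Every strong
solution $x$ of {\rm(MAG)} has the following properties as $t\to+\infty$.
\begin{itemize}
\item[(i)] Weak convergence: $x(t)\rightharpoonup x_\infty$ for some
$x_\infty\in S$.
\item[(ii)] Minimizing properties: $\Psi(x(t))\to0$ and $\Phi(x(t))\to m$.
\item[(iii)] For every $z\in S$, $\|x(t)-z\|$ has a finite limit.
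\item[(iv)] Estimates: $\beta(t)\Psi(x(t))\to0$, and
$$\int_0^{+\infty}\beta(t)\Psi(x(t))\,dt<+\infty,\qquad
\int_0^{+\infty}|\Phi(x(t))-m|\,dt<+\infty .$$
\end{itemize}
\end{Theorem}

The last estimate contains the one in \cite{AC}, namely
$\limsup_{\tau\to+\infty}\int_0^\tau(\Phi(x(t))-m)\,dt<+\infty$. The choice
$\Psi=0$, $\beta(t)=1+t$ gives Bruck's theorem.

\begin{corollary}[\cite{Bruck}]
If $\argmin\Phi\neq\emptyset$, every strong solution of
$\dot x+\partial\Phi(x)\ni0$ converges weakly to a minimizer of $\Phi$.
\end{corollary}

\subsection{Proof of Theorem~\ref{t:main}}

By $(\Hi_0)$, $m$ is finite, and we may assume $m=0$. Set
$$f_t=\Phi+\beta(t)\Psi,\qquad E(t)=f_t(x(t)),\qquad
h_y(t)=\tfrac12\|x(t)-y\|^2 .$$
The function $E$ is lower semicontinuous, because $x$ and $\beta$ are
continuous. Since $-\dot x(t)\in\partial f_t(x(t))$, we have for almost every
$t$ and every $y\in\Hi$
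\begin{equation}\label{e:evi}
\dot h_y(t)=\langle-\dot x(t),y-x(t)\rangle\le f_t(y)-E(t).
\end{equation}
We first take for $y$ a point of $S$.

\begin{lemma}\label{l:int}
There is an integrable function $g\ge0$ on $[0,+\infty)$, tending to $0$ at
infinity, such that
\begin{equation}\label{e:low}
\tfrac12\beta(t)\Psi(y)\le f_t(y)+g(t)\qquad\text{for all }t\ge0,\ y\in\Hi .
\end{equation}
Moreover, $E$ and $\beta\Psi(x)$ are integrable, and $h_z$ has a finite limit
for every $z\in S$.
\end{lemma}

\begin{proof}
By $(\Hi_0)$, $\Phi(y)\ge-\langle p,y-\zb\rangle$ and
$\sigma_C(p)=\langle p,\zb\rangle$. So \eqref{e:low} holds with
$$g(t):=\sup_{y\in\Hi}\Big\{\langle p,y-\zb\rangle
-\tfrac12\beta(t)\Psi(y)\Big\}
=\frac{\beta(t)}2\left[\Psi^*\left(\frac{2p}{\beta(t)}\right)
-\sigma_C\left(\frac{2p}{\beta(t)}\right)\right].$$
This function is nonnegative (take $y=\zb$) and integrable by $(\Hi_1)$. We
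have $g(t)\le g(s)$ whenever $\beta(t)\ge\beta(s)$. As $\beta\to+\infty$, it
follows that $\limsup_{t\to+\infty}g(t)\le\inf g=0$.

For $z\in S$ we have $f_t(z)=0$, so \eqref{e:low} and \eqref{e:evi} give
$$0\le\tfrac12\beta\Psi(x)\le E+g\le g-\dot h_z\qquad\text{a.e.}$$
Thus $h_z(t)+\int_t^{+\infty}g$ is nonincreasing, and $h_z\ge0$ converges.
Integration gives $\int_0^{+\infty}(E+g)\le h_z(0)+\int_0^{+\infty}g$. Hence
$E$ and $\beta\Psi(x)$ are integrable.
\end{proof}

Next we take for $y$ a point of the trajectory. The lemma says that a weighted
energy which decreases at each frozen point also decreases along the motion.

\begin{lemma}\label{l:mono}
Let $w>0$ be continuous on an interval $I\subset[0,+\infty)$, and let $c\in\R$.
Suppose that $r\mapsto w(r)(f_r(y)+c)$ is nonincreasing on $I$ for every
$y\in x(I)$. Then $u:=w\,(E+c)$ is nonincreasing on $I$.
\end{lemma}

\begin{proof}
Let $a<b$ in $I$. Since $u$ is lower semicontinuous, it has a largest minimizer
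$s$ on $[a,b]$. Suppose that $s<b$, and put $y=x(s)$. For $r\in(s,b]$,
$$w(r)(f_r(y)+c)\le u(s)<u(r),\qquad\text{so that}\qquad f_r(y)<E(r).$$
By \eqref{e:evi}, $\dot h_y<0$ almost everywhere on $(s,b)$. Then
$h_y(b)<h_y(s)=0$, which is impossible. Hence $s=b$, and $u(b)\le u(a)$.
\end{proof}

\textit{End of the proof of Theorem~\ref{t:main}.}
Lemma~\ref{l:int} gives (iii) and both integral estimates in (iv), since
$\Phi(x)=E-\beta\Psi(x)$.

Take $t\ge t_0+1$ so large that $c:=\sup_{[t-1,t]}g$ is finite. For
$r\in[t-1,t]$, either $f_r(y)$ is identically $+\infty$ or, by $(\Hi_2)$ and
\eqref{e:low},
$$\frac{d}{dr}\big(f_r(y)+c\big)=\dot\beta(r)\Psi(y)\le k\beta(r)\Psi(y)
\le2k\big(f_r(y)+c\big).$$
So Lemma~\ref{l:mono} applies on $[t-1,t]$ with $w(r)=e^{-2kr}$. As $E+c\ge0$
on this interval, we get $E(t)+c\le e^{2k}(E(r)+c)$. Integrating in $r$,
\begin{equation}\label{e:mean}
E(t)\le e^{2k}\left(\int_{t-1}^tE(r)\,dr+\sup_{[t-1,t]}g\right).
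\end{equation}
The right-hand side tends to $0$ by Lemma~\ref{l:int}. Since
$0\le\frac12\beta\Psi(x)\le E+g$, both $E$ and $\beta\Psi(x)$ tend to $0$.
Hence so do $\Phi(x)$ and $\Psi(x)$. This proves (ii) and completes (iv).

The trajectory is bounded by (iii). Its weak sequential cluster points lie in
$S$, by (ii) and the weak lower semicontinuity of $\Phi$ and $\Psi$. If $z$ and
$z'$ are two of them, then $\langle x(t),z-z'\rangle$ converges, because it
differs from $h_{z'}(t)-h_z(t)$ by a constant. Therefore
$\langle z,z-z'\rangle=\langle z',z-z'\rangle$, that is, $z=z'$. This proves
(i). \qed

\section{The role of the multiplier rule}\label{s:example}

The following example satisfies all the hypotheses listed in
\cite[Theorem 3.1]{AC}, yet each of (i)--(iv) fails. In $\Hi=\R^2$, take
$\Psi(u,v)=v^2/2$ and
$$\Phi(u,v)=-\tfrac34(u^2v)^{1/3}\ \text{ if }u,v\ge0,\qquad
\Phi(u,v)=+\infty\ \text{ otherwise}.$$
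The function $\Phi$ is closed and convex, since a weighted geometric mean is
continuous and concave. Here $C=\R\times\{0\}$, $S=[0,+\infty)\times\{0\}$ and
$m=0$. With $\tau=t+2$, set
$$\beta(t)=\frac{\tau^2}4+\frac1\tau,\qquad x(t)=(\tau^{1/2},\tau^{-1}).$$
Then $0\le\dot\beta\le\beta$. Condition $(\Hi_1)$ holds, its integrand being
$\|q\|^2/(2\beta(t))$. The three smooth functions
$$\dot x=\big(\tfrac12\tau^{-1/2},-\tau^{-2}\big),\quad
\nabla\Phi(x)=\big(-\tfrac12\tau^{-1/2},-\tfrac14\tau\big),\quad
\beta\nabla\Psi(x)=\big(0,\tfrac14\tau+\tau^{-2}\big)$$
add up to zero, so $x$ solves (MAG). However,
$$\|x(t)\|\to+\infty,\qquad\Phi(x(t))=-\tfrac34\neq m,\qquad
\beta(t)\Psi(x(t))\to\tfrac18 .$$

\section{A further convergence result, without the growth condition}
\label{s:further}

Section 5 of \cite{AC} asks whether the condition $\dot\beta\le k\beta$ can be
removed. Weak convergence is proved there without it when $S$ is bounded and
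$\Phi$ or $\Psi$ is inf-compact. Lemmas~\ref{l:int} and~\ref{l:mono} do not use
$(\Hi_2)$, and they give another sufficient condition, which involves no
compactness.

\begin{Theorem}
Assume $(\Hi_0)$ and $(\Hi_1)$. If $\beta$ is nondecreasing and $\Phi$ is
finite on $C$, then every strong solution of {\rm(MAG)} converges weakly to a
point of $S$.
\end{Theorem}

\begin{proof}
We keep the notation of Section~\ref{s:main}, with $m=0$. By Lemma~\ref{l:int}
the trajectory is bounded. As $\Phi$ has an affine minorant, $\Phi(x)+c\ge0$
for some constant $c$. Lemma~\ref{l:mono} then applies with $w=1/\beta$, so
$(E+c)/\beta$ is nonincreasing. It tends to $0$ because $E$ is integrable, and
it dominates $\Psi(x)$. Hence all weak sequential cluster points of $x$ lie in
$C$.

Let $x(t_n)\rightharpoonup a$ with $t_n\to+\infty$. Choose
$\varepsilon_n>0$ tending to $0$ with
$\int_{t_n}^{+\infty}|E|\le\varepsilon_n^2$, and then
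$s_n\in[t_n,t_n+\varepsilon_n]$ with $|E(s_n)|\le\varepsilon_n$. Along a
subsequence, $x(s_n)\rightharpoonup b\in C$. We have
$\Phi(b)\le\lim E(s_n)=0$, so $b\in S$ and $h_b(s_n)-h_b(t_n)\to0$. Since
$a\in C$, the value $f_t(a)=\Phi(a)$ is finite and independent of $t$, and
\eqref{e:evi} gives
$$h_a(s_n)-h_a(t_n)\le\varepsilon_n|\Phi(a)|+\varepsilon_n^2\to0 .$$
By subtraction,
$\|b-a\|^2=\lim\langle x(s_n)-x(t_n),b-a\rangle\le0$. Thus $a=b\in S$. The
cluster point is unique by the last paragraph of the proof of
Theorem~\ref{t:main}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ACC} H. Attouch, A. Cabot and M.-O. Czarnecki, \emph{Asymptotic
behavior of nonautonomous monotone and subgradient evolution equations}, Trans.
Amer. Math. Soc. 370 (2018), 755--790.

\bibitem{AC} H. Attouch and M.-O. Czarnecki, \emph{Asymptotic behavior of
coupled dynamical systems with multiscale aspects}, J. Differential Equations
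248 (2010), 1315--1344. Statements and numbering are quoted from
arXiv:0904.0397 (April 2009).

\bibitem{BC} J.-B. Baillon and R. Cominetti, \emph{A convergence result for
nonautonomous subgradient evolution equations and its application to the
steepest descent exponential penalty trajectory in linear programming}, J.
Funct. Anal. 187 (2001), 263--273.

\bibitem{BCCH} R. I. Bo\c t, E. Chenchene, E. R. Csetnek and D. A. Hulett,
\emph{Accelerating diagonal methods for bilevel optimization: unified
convergence via continuous-time dynamics}, arXiv:2505.14389 (2025).

\bibitem{Bre} H. Br\'ezis, \emph{Op\'erateurs maximaux monotones et
semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{Bruck} R. E. Bruck, \emph{Asymptotic convergence of nonlinear
contraction semigroups in Hilbert space}, J. Funct. Anal. 18 (1975), 15--26.

\bibitem{MS} M. Muratori and G. Savar\'e, \emph{Gradient flows and Evolution
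Variational Inequalities in metric spaces. I: structural properties}, J. Funct.
Anal. 278 (2020), 108347; arXiv:1810.03939.

\bibitem{Opial} Z. Opial, \emph{Weak convergence of the sequence of successive
approximations for nonexpansive mappings}, Bull. Amer. Math. Soc. 73 (1967),
591--597.

\end{thebibliography}

\end{document}
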